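\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RS}{\mathbb{CP}^{1}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\eps}{\epsilon}
\newcommand{\loctitle}[1]{\par\addvspace{\medskipamount}\noindent\textit{#1.}}

\title{Compact affine surfaces with prescribed singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Buff, Ch\'eritat and Tahar classified the poles of meromorphic connections on the tangent bundle of a Riemann surface, realized every class on a disk, and asked which lists of classes occur on a compact surface. We give the complete answer. In positive genus the sum of the residues is the only constraint, and the Riemann surface can be chosen in advance. On the sphere there are exactly three further obstructions. We deduce a rational normal form for every irregular singularity, and we find the least number of simple poles that must accompany it on the sphere.
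\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A meromorphic connection on the tangent bundle of a Riemann surface $X$ is described in each chart by a meromorphic function $\Gamma$, its Christoffel symbol. Away from the poles, the non-constant solutions of $\phi''=\Gamma\phi'$ are the charts of a \emph{complex affine structure}, and their analytic continuations are its \emph{developing maps}. A pole has an order $d$ and a residue $\rho$, which we take to be the residue of $-\Gamma$. On a compact surface of genus $g$ the residues add up to $2-2g$.

Buff, Ch\'eritat and Tahar attach to each multiple pole an \emph{asymptotic values invariant}. Their main theorem \cite[Theorem~1.3]{BCT} says that this invariant is complete and that each of its values is realized on a disk. In \cite[\S7.1]{BCT} they pose the global version of the realization problem: which lists of local invariants are those of the poles of a connection on a compact surface of genus $g$? They settle one instance, by finding how many simple poles must accompany a given double pole on the sphere.

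We solve this Riemann--Hilbert problem in every genus, for any number of poles of any orders.

\subsection{Terminology}

A \emph{type} is a local isomorphism class of poles. It is \emph{Fuchsian} if $d=1$ and \emph{irregular} if $d\geq2$. A \emph{profile} is a finite list of types, with repetitions allowed. A connection \emph{realizes} a profile if its poles are in bijection with the entries of the list and have the listed types.

After one positive turn around a pole, a developing map $\phi$ becomes $L\circ\phi$. The \emph{holonomy} $L$ is an affine map with linear part $e^{-2\pi i\rho}$. We call a type \emph{passive} if $L$ is the identity, and \emph{active} otherwise. There are two kinds of passive Fuchsian types:
\begin{itemize}
\item the \emph{branch point} of order $\alpha\geq1$, where $\phi=z^{\alpha+1}$ and $\rho=-\alpha$;
\item the \emph{planar end} of residue $b\in\{2,3,\dots\}$, where $\phi=z^{1-b}$.
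\end{itemize}
As in \cite{BCT}, an irregular type is \emph{centered} if its family of asymptotic values is constant (see Section~\ref{sub:local}). We call a Fuchsian type centered if its holonomy has a fixed point.

\subsection{Surfaces of positive genus}

\begin{thm}\label{thm:genus}
Let $X$ be any compact Riemann surface of genus $g\geq1$. Every profile whose residues add up to $2-2g$ is realized by a meromorphic connection on $X$. Moreover, the poles that are not planar ends can be placed at arbitrarily prescribed distinct points of $X$.
\end{thm}

The proof is in Section~\ref{sec:genus}. The exception concerning the positions of planar ends cannot be removed (Remark~\ref{rem:sharp}).

\subsection{The Riemann sphere}

For a profile with orders $d_j$ and residues $\rho_j$, put
\[
N=\sum(\rho_j-d_j),
\]
where the sum runs over the types that are not branch points.

\begin{defn}
A profile is \emph{elementary} if all its types are centered and one of the following holds:
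\begin{itemize}
\item[(E1)] all residues are integers, and exactly one type is irregular;
\item[(E2)] exactly two residues are not integers, and every type with integer residue is Fuchsian.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:sphere}
A profile whose residues add up to $2$ is realized on $\RS$ if and only if none of the following holds:
\begin{itemize}
\item[(O1)] exactly one type is active;
\item[(O2)] every type is a branch point or a planar end, and some branch point has order at least $N$;
\item[(O3)] the profile is elementary and $N<0$.
\end{itemize}
\end{thm}

The proof is in Section~\ref{sec:sphere}.

\subsection{Normal forms}

For a single irregular singularity, Theorem~\ref{thm:sphere} has two consequences, both derived in Section~\ref{sub:cor}. The case $d=2$ of the first one is \cite[Theorem~7.3]{BCT}.

\begin{cor}\label{cor:min}
Let $\sigma$ be an irregular type of order $d$ and residue $\rho$. Let $s(\sigma)$ be the least number of simple poles of a connection on $\RS$ whose only multiple pole has type $\sigma$. Then $s(\sigma)\leq2$, and its value is as follows.
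\begin{center}
\upshape\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
$\sigma$ & $s(\sigma)=0$ & $s(\sigma)=1$ & $s(\sigma)=2$\\ \hline
$\rho\notin\Z$, not centered & never & always & never\\
$\rho\notin\Z$, centered & never & never & always\\
$\rho\in\Z$, active & never & $\rho\leq1$ & $\rho\geq2$\\
passive, not centered & $\rho=2$ & $\rho\neq1,2$ & $\rho=1$\\
passive, centered & $\rho=d=2$ & $\rho\geq\max(d,3)$ & $\rho<d$\\ \hline
\end{tabular}
\end{center}
\end{cor}

\begin{cor}\label{cor:normal}
Every irregular singularity of order $d$ and residue $\rho$ has a holomorphic chart in which
\[
\Gamma(z)=\frac{c_d}{z^d}+\dots+\frac{c_2}{z^2}-\frac{\rho}{z}+1 .
\]
It has a chart of the same form without the constant term if and only if its type $\sigma$ satisfies $s(\sigma)\leq1$.
\end{cor}

\subsection{Relations with other works}

\subsubsection{Differentials with prescribed singularities}
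Gendron and Tahar solved the analogous problem for abelian, quadratic and higher order differentials \cite{GT1,GT2,GT3}, with a Riemann surface that is free to vary. A Fuchsian connection on the sphere with rational residues comes from such a differential. That case of Theorem~\ref{thm:sphere}, including the inequalities in (O2) and (O3), is therefore contained in their work. We use \cite{GT1} for Fuchsian profiles with integer residues and for elementary profiles. For the latter we pass to the differential $d\phi/\phi$, as Eremenko does for spherical metrics in \cite{Er}.

\subsubsection{Prescribed asymptotic values and monodromy}
The construction of functions with prescribed asymptotic values goes back to Nevanlinna \cite{Ne}; see \cite{BP} for higher genus. Gupta and Mj \cite{GM} determined the framed monodromies of projective structures with irregular singularities, completing work of Allegretti and Bridgeland \cite{AB}. In these results the complex structure is an outcome of the construction. Klime\v{s} \cite{Kl} gives normal forms for second order linear equations of Poincar\'e rank one, which corresponds to $d=2$. Our Section~\ref{sec:diagrams} applies, in rank one, the principle of WKB analysis that Stokes data are asymptotic to exponentials of free parameters.

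\subsubsection{Twisted periods}
Proposition~\ref{prop:subm} is an irregular genus zero counterpart of the submersion theorems of Veech \cite{Ve} and of Apisa, Bainbridge and Wang \cite{ABW}. The linear independence of contour integrals on which it rests is familiar for semiclassical weights \cite{MR}. The equations in Proposition~\ref{prop:ends} are of the kind that define the nodes of Tur\'an's quadrature formulas \cite{Tu}. We prove both propositions directly.

\subsection{Organization of the paper}

\begin{itemize}
\item Section~\ref{sec:background} states the results that we take from \cite{BCT} and \cite{GT1}.
\item Section~\ref{sec:periods} shows that local invariants can be perturbed independently, and explains how to insert planar ends.
\item Section~\ref{sec:diagrams} builds connections on the sphere from combinatorial data.
\item Section~\ref{sec:sphere} proves Theorem~\ref{thm:sphere} and its corollaries.
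\item Section~\ref{sec:genus} proves Theorem~\ref{thm:genus} by transplanting connections from the sphere to $X$.
\end{itemize}

\section{Background on local invariants}\label{sec:background}

\subsection{Classification of poles}\label{sub:local}

Consider a pole of order $d=m+1\geq2$ at $z=0$. There $\phi'=z^{-\rho}\exp(cz^{-m}+\cdots)$ with $c\neq0$. The $m$ rays on which $cz^{-m}$ is negative are the \emph{repelling axes}, and those on which it is positive are the \emph{attracting axes}. On the universal covering of a punctured neighborhood, number the repelling axes counterclockwise by $k\in\Z$. Along paths tangent to the $k$-th axis, $\phi$ has a finite limit $u_k$. These \emph{asymptotic values} satisfy $u_{k+m}=L(u_k)$.

We call $v_k=u_k-u_{k-1}$, for $1\leq k\leq m$, the \emph{increments}. Together with $\rho$, they determine the family $(u_k)$ up to translation. The classification can thus be stated as follows.

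\begin{thm}[{\cite[Theorem~1.3(1) and \S2.4]{BCT}}]\label{thm:BCT}
Two irregular singularities of the same order and residue have the same type if and only if, for suitable choices of the axis numbered $0$, their vectors of increments agree up to a non-zero factor. A Fuchsian type is determined by its residue $\rho\neq0$, unless $\rho\in\{2,3,\dots\}$, in which case there is one passive and one active type.
\end{thm}

Our constructions accept any vector of increments, so they do not rely on the realization part of \cite[Theorem~1.3]{BCT}. We will often use the identity
\begin{equation}\label{eq:V}
V:=v_1+\dots+v_m=L(u_0)-u_0 .
\end{equation}
It shows that an irregular type is passive exactly when $\rho\in\Z$ and $V=0$. In particular, a centered type is active exactly when $\rho\notin\Z$, and this holds for Fuchsian types too. If an irregular type is active and not centered, then some $u_k$ is not fixed by $L$, so the axes can be numbered in such a way that $V\neq0$.

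\loctitle{Local periods} The repelling axes cut a small disk around an irregular singularity into $m$ sectors (one slit disk if $m=1$). The increments are the integrals of $\phi'\,dz$ over the boundaries of these sectors, where $\phi'$ is continued from each sector to the next. At a Fuchsian singularity with $\rho\in\{1,2,\dots\}$, we consider instead the integral over the boundary of the disk. We call all these integrals \emph{local periods}; the other Fuchsian singularities have none. By Theorem~\ref{thm:BCT}, a type is determined by its order, its residue and its local periods.

\begin{lem}\label{lem:centered}
Let $\eta$ be a meromorphic differential with a pole of order $d$ and residue $d-\rho$. Then $\phi_0=\exp\int\eta$ is a developing map of a centered singularity of order $d$ and residue $\rho$, or of a regular point if $(d,\rho)=(1,0)$. Every centered singularity has a developing map of this form.
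\end{lem}

\begin{proof}
If $\eta=h\,dz$, then $\Gamma=h+h'/h$, which gives the order and the residue. The holonomy of $\phi_0$ fixes $0$, and for $d\geq2$ the map $\phi_0$ tends to $0$ along every repelling axis. For the last claim, note that a centered Fuchsian type has $\rho\neq1$. So a suitable $\eta$ always exists, and by Theorem~\ref{thm:BCT} there is only one centered type of given order and residue.
\end{proof}

\subsection{Abelian differentials on the sphere}

\begin{thm}[{\cite[Th\'eor\`eme~1.2]{GT1}}]\label{thm:GT}
Let $\alpha_i$ and $d_j$ be finitely many positive integers with $\sum\alpha_i-\sum d_j=-2$. Let $r_j$ be complex numbers of sum zero, with $r_j\neq0$ whenever $d_j=1$. There is a meromorphic differential on $\RS$ with zeros of orders $\alpha_i$ and poles of orders $d_j$ and residues $r_j$, except in the following cases:
\begin{itemize}
\item[(i)] all $r_j$ vanish, and $\alpha_i\geq\sum(d_j-1)$ for some $i$;
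\item[(ii)] all $d_j$ equal $1$, the vector $(r_j)$ is proportional to a primitive integer vector $(n_j)$, and $\alpha_i\geq\frac12\sum|n_j|$ for some $i$.
\end{itemize}
\end{thm}

\subsection{Perturbation of a submersion}

We record a standard consequence of the inverse function theorem.

\begin{lem}\label{lem:stable}
Let $F_n$ be holomorphic maps from a neighborhood of $y^0\in\C^k$ to $\C^l$, converging uniformly to a map $F$ that is a submersion at $y^0$. If $w_n\to F(y^0)$, then for large $n$ there are points $y_n\to y^0$ with $F_n(y_n)=w_n$.
\end{lem}

\section{Local periods of rational connections}\label{sec:periods}

A multivalued function $f$ with rational logarithmic derivative defines a connection on $\RS$, with symbol $\Gamma=f'/f$ and developing map $\int f\,dz$.

\subsection{Independence of the local periods}

Fix a polynomial $P$, orders $d_j$ and residues $\rho_j$, with $\rho_j\neq0$ if $d_j=1$. Consider
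\begin{equation}\label{eq:family}
f_y(z)=c\,e^{P(z)}\prod_j(z-p_j)^{-\rho_j}\exp P_j\Big(\frac1{z-p_j}\Big).
\end{equation}
The parameter $y$ consists of $c\in\C^*$, the distinct points $p_j\in\C$, and the polynomials $P_j$ of degree $d_j-1$ without constant term (so $P_j=0$ if $d_j=1$). Let $\Per(y)$ be the list of the local periods of $f_y\,dz$ at all the points $p_j$. Near a given parameter they are integrals over contours that are fixed in the coordinates $z-p_j$. Once determinations are chosen, $\Per$ is therefore holomorphic.

\begin{prop}\label{prop:subm}
Assume that $\deg P\in\{1,2\}$, or that $P=0$ and $\sum\rho_j\notin\Z$. Then $\Per$ is a submersion. If $\deg P=1$, it is still a submersion when $p_1$ is kept fixed.
\end{prop}

\begin{proof}
Write $f=f_y$ and $\Gamma=f'/f$. Let $\mathcal L$ be the space of rational functions that are bounded at infinity, have a pole of order at most $d_j$ at each $p_j$, and have no other pole. The derivatives of $\log f_y$ with respect to the parameters span $\mathcal L$. Indeed, $c$ gives the constants, $P_j$ gives the functions $(z-p_j)^{-k}$ for $1\leq k<d_j$, and $p_j$ gives a function whose only pole is $p_j$, of order exactly $d_j$.

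Let $\gamma$ run over the contours that define the local periods. Since $\int_\gamma f'\,dz=0$, the motion of the contours does not contribute to the derivative of $\Per$. So we must show that if
\[
\Lambda(h)=\sum_\gamma c_\gamma\int_\gamma hf\,dz
\]
vanishes for all $h\in\mathcal L$, then all the constants $c_\gamma$ vanish.

For every polynomial $q$ we have $\Lambda(q'+\Gamma q)=0$, because $(q'+\Gamma q)f=(qf)'$. The function $q'+\Gamma q$ has a pole of order at most $d_j$ at $p_j$. For each $k\geq1$ we can give it degree exactly $k$ at infinity, by taking $q=z^{k-1}$ if $\deg P=2$, $q=z^k$ if $\deg P=1$, and $q=z^{k+1}$ if $P=0$. In the last case the leading coefficient is $k+1-\sum\rho_j\neq0$. Hence every polynomial is the sum of some $q'+\Gamma q$ and an element of $\mathcal L$, and $\Lambda$ vanishes on polynomials.

It follows that the Cauchy integral
\[
F(x)=\frac1{2\pi i}\sum_\gamma c_\gamma\int_\gamma\frac{f(z)\,dz}{z-x}
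\]
vanishes near infinity, and thus everywhere outside the small disks around the $p_j$. By the jump formula along the circular part of $\gamma$, we get $F=c_\gamma f$ in the region bounded by $\gamma$. If this region is a disk, then $F$ is holomorphic at its center, where $f$ has a pole. If it is a sector, then $F(x)=O(|x-p_j|^{-1})$ along its attracting axis, where $f$ grows faster than any power. In both cases $c_\gamma=0$.

Finally, if $\deg P=1$, the translates $f_y(z-a)$ belong to the family and have the same local periods. So the kernel of $d\Per$ contains a vector that moves $p_1$, which proves the last claim.
\end{proof}

\subsection{Inserting planar ends}

\begin{prop}\label{prop:ends}
Let $f_0$ be one of the following functions, where no $\rho_j$ belongs to $\{0,-1,-2,\dots\}$:
\begin{itemize}
\item[(a)] $\prod_{j=1}^k(z-p_j)^{-\rho_j}$, with $k\geq2$ distinct points $p_j$ and $\sum\rho_j\notin\Z$;
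\item[(b)] $z^{-\rho_1}e^z$, in which case we put $p_1=0$;
\item[(c)] $e^{z^2}$.
\end{itemize}
For any integers $b_1,\dots,b_r\geq2$, there are distinct points $\xi_1,\dots,\xi_r\in\C$, different from the $p_j$, such that
\begin{equation}\label{eq:cohom}
f_0\prod_{l=1}^r(z-\xi_l)^{-b_l}=Uf_0+(Yf_0)' .
\end{equation}
Here $Y$ is a rational function and $U$ is a non-zero polynomial, which is constant in cases \textup{(b)} and \textup{(c)}. In particular, the left-hand side has residue zero at every $\xi_l$.
\end{prop}

\begin{proof}
We may assume $r\geq1$. Let $B=\prod(z-p_j)$, with $B=1$ in case (c). Put $\delta=k-1$ in case (a) and $\delta=1$ otherwise. The operator
\[
\mathcal DF=\frac{(BFf_0)'}{f_0}=BF'+\Big(B'+B\frac{f_0'}{f_0}\Big)F
\]
has polynomial coefficients. For every $n\in\Z$, the leading term of $\mathcal Dz^n$ is a non-zero multiple of $z^{n+\delta}$; in case (a) the coefficient is $n+k-\sum\rho_j$. So $\mathcal D$ is a bijection of the space $\C((1/z))$ of formal Laurent series at infinity, and it raises degrees by $\delta$. For a non-zero polynomial $U$ of degree less than $\delta$, the series $F_U=\mathcal D^{-1}U$ is non-zero and has negative degree.

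Let $\ell_1,\dots,\ell_r$ be non-zero polynomials of degree at most $1$, and put $\Pi=\prod\ell_l^{b_l-1}$. The coefficients of $z^{-1},\dots,z^{-(r+\delta-1)}$ in $\Pi F_U$ are multihomogeneous in $(\ell_1,\dots,\ell_r,U)$, of multidegree $(b_1-1,\dots,b_r-1,1)$. They are thus $r+\delta-1$ sections of an ample line bundle on $(\RS)^r\times\mathbb{CP}^{\delta-1}$. This projective variety has dimension $r+\delta-1$, so they have a common zero. At such a zero, $\Pi F_U=Q+O(z^{-r-\delta})$ for a polynomial $Q$. Hence the rational function
\[
R=U-\mathcal D(Q/\Pi)=\mathcal D(F_U-Q/\Pi)
\]
is $O(z^{-r-\deg\Pi})$ at infinity.

Suppose that $R=0$. Then $F_U=Q/\Pi$ is a non-zero rational function vanishing at infinity, so it has a finite pole, of some order $n\geq1$. If this pole is not one of the $p_j$, then $\mathcal DF_U$ has a pole of order $n+1$ there. If it is $p_j$, then $\mathcal DF_U\sim(1-n-\rho_j)B'(p_j)F_U$ at $p_j$, with a non-zero factor. Both cases contradict $\mathcal DF_U=U$.

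So $R\neq0$, and $R$ has at least $r+\deg\Pi$ finite poles, counted with multiplicity. They lie at roots of $\Pi$. A root of multiplicity $n$ is a pole of order at most $n+1$, and at most $n$ if it is one of the $p_j$. As $\Pi$ has at most $r$ distinct roots, all these bounds must be attained. The $\ell_l$ therefore have $r$ distinct roots $\xi_l$, none of which is a $p_j$, and $R$ is a constant multiple of $\prod(z-\xi_l)^{-b_l}$. Dividing by this constant gives \eqref{eq:cohom}.
\end{proof}

\section{Constructions from slit diagrams}\label{sec:diagrams}

We look for developing maps of the form $\int e^{tS(z)}\prod(z-p_j)^{-\rho_j}dz$, where $S$ is rational and $t$ is large. Orders and residues are visible in this formula. The increments will be controlled through the critical values of $S$.

\subsection{Diagrams and weights}\label{sub:diagrams}

Take a finite set of \emph{sheets} and a list of \emph{events} $\nu=1,\dots,n$, which we read from bottom to top. An event is either a \emph{crossing}, that is, a pair $\{a,a'\}$ of distinct sheets, or a \emph{mark}, that is, a sheet together with a Fuchsian type other than a planar end. Crossings and marks of active type are called \emph{active events}.

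Let $x\in\C^n$ be close to $x^0=(i,2i,\dots,ni)$. View each sheet as a copy of $\C$ with coordinate $s$, and slit it along $x_\nu+\R_{\leq0}$ for every event $\nu$ in which it takes part. Glue the banks crosswise for a crossing, and close the slit again for a mark. After adding points at infinity we get a compact surface on which $s$ defines a meromorphic function $S_x$.

The \emph{ascent} from a sheet $a$ is the path that starts on $a$, far to the left and below all the slits, and moves vertically until it is above all of them. It changes sheet whenever it meets the slit of a crossing. Let $\tau(a)$ be the sheet on which it ends. The poles of $S_x$ correspond to the cycles of the permutation $\tau$, and their orders are the lengths of the cycles. A positive loop around a pole runs clockwise along a large arc in a sheet $a$, follows the ascent from $a$, runs along a large arc in $\tau(a)$, and so on.

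By the Riemann--Hurwitz formula, the surface is a sphere if the crossings connect all the sheets and
\begin{equation}\label{eq:RH}
\#\text{crossings}=\#\text{sheets}+\#\text{cycles}-2 .
\end{equation}

\begin{defn}
A \emph{diagram} consists of sheets and events satisfying these two conditions, a residue for each cycle of $\tau$, and a possibly empty list of planar ends with residues $b_1,\dots,b_r$. We require that there be at least one active event, and that the residues of the cycles, marks and planar ends add up to $2$.
\end{defn}

Let $z$ be the coordinate on the sphere that takes the values $\infty,0,1$ at the points $s=1,2,3$ of a chosen sheet. By the classical theory of Hurwitz spaces, $S_x$ is a rational function of $z$ depending holomorphically on $x$. Let $p_j=p_j(x)$ run over the poles of $S_x$ and the tips of the slits of the marks, and let $\rho_j$ be the corresponding residues.

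The slit sheets are simply connected and contain no $p_j$, and $\sum\rho_j\in\Z$. So on each slit sheet we can choose a determination of $\prod(z-p_j)^{-\rho_j}$, holomorphic in $x$. If $\nu=\{a,a'\}$ is a crossing, the continuation of the determination of $a$ across the slit is $\kappa_{a,\nu}$ times the determination of $a'$. This factor is the same for both banks, since the tip is not a $p_j$. It does not depend on $x$, since it varies continuously in the countable group generated by the $e^{2\pi i\rho_j}$. If a set of crossings forms a tree on the sheets, the determinations can be chosen so that $\kappa=1$ for all of them.

A \emph{weighting} assigns a number $w_{a,\nu}\neq0$ to each active event $\nu$ and each sheet $a$ taking part in it, in such a way that
\begin{equation}\label{eq:weight}
w_{a,\nu}+\kappa_{a,\nu}\,w_{a',\nu}=0\qquad\text{for every crossing }\nu=\{a,a'\}.
\end{equation}
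The \emph{total weight} of a sheet is $w(a)=\sum_\nu w_{a,\nu}$.

\subsection{Realizability of weights}

\begin{prop}\label{prop:diagram}
Given a diagram, determinations and a weighting, there is a connection on $\RS$ with exactly the following poles:
\begin{itemize}
\item the prescribed planar ends, and a pole of the prescribed type for each mark;
\item for each cycle $(a_1,\dots,a_m)$ of $\tau$, a pole of order $m+1$ with the prescribed residue, whose $k$-th increment is a non-zero multiple of $w(a_k)$.
\end{itemize}
If the ascents from $a_1,\dots,a_{m-1}$ meet no slits other than those of crossings with $\kappa=1$, then the increments are exactly $w(a_1),\dots,w(a_m)$.
\end{prop}

\begin{proof}
We define a family of forms, express its local periods as sums over events, and estimate each term.

\loctitle{The family} For each active event $\nu$, choose one of its sheets $a(\nu)$. Put $(\mu_\nu,\rho_\nu)=(2,0)$ for a crossing. For a mark, put $\mu_\nu=1$ and let $\rho_\nu$ be its residue. Then $z_\nu=(s-x_\nu)^{1/\mu_\nu}$, with the principal value on $a(\nu)$, is a coordinate near the slit. For $t\geq1$ we rescale it to $\zeta=t^{1/\mu_\nu}z_\nu$.

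Fix one active event $\nu_0$, and define
\[
f_\nu(\zeta)=\zeta^{-\rho_\nu}e^{\zeta^{\mu_\nu}}\quad(\nu\neq\nu_0),\qquad
f_{\nu_0}(\zeta)=\zeta^{-\rho_{\nu_0}}e^{\zeta^{\mu_{\nu_0}}}\prod_l(\zeta-\xi_l)^{-b_l}.
\]
Let $R(\xi)\in\C^r$ be the list of the residues of $f_{\nu_0}$ at the $\xi_l$. Case (b) or (c) of Proposition~\ref{prop:ends} gives a point $\xi^0$ at which \eqref{eq:cohom} holds, so $R(\xi^0)=0$. By Proposition~\ref{prop:subm}, the map $(c,\xi)\mapsto cR(\xi)$ is a submersion. Its derivative in $c$ vanishes at $\xi^0$, so $R$ is a submersion at $\xi^0$.

For $\xi$ near $\xi^0$ and $t$ large, let $q_l$ be the point near the tip of $\nu_0$ where $\zeta=\xi_l$. Put
\[
\omega=e^{tS_x(z)}\prod_j(z-p_j)^{-\rho_j}\prod_l(z-q_l)^{-b_l}\,dz .
\]
Since the residues add up to $2$, the form $\omega$ is holomorphic and non-zero at $z=\infty$. The connection with developing map $\int\omega$ thus has poles of the required orders and residues, and no others.

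\loctitle{The local periods} Fix $K>0$ larger than all the numbers $|\xi_l|^{\mu_{\nu_0}}$. For an event $\nu$ on a sheet $a$, let $I_{a,\nu}$ be the integral of the chosen determination of $\omega$ over the following contour in $a$. It comes from infinity along the upper bank of the slit, turns clockwise along the circle $|s-x_\nu|=K/t$, and leaves along the lower bank. For a passive mark, $I_{a,\nu}=0$.

The direction $s\to+\infty$ in the sheet $a$ is an attracting axis. The repelling axes before and after it are represented by leftward horizontal half-lines of $a$, respectively above and below all the slits. The form $\omega$ decays exponentially as $\operatorname{Re}s\to-\infty$ in a horizontal strip. By Cauchy's theorem, the increment between these two axes, computed with the determination of $a$, is therefore $\sum_\nu I_{a,\nu}$. Continuing this determination along the ascent from $a$ gives a multiple of the determination of $\tau(a)$. The factor is $1$ if the ascent meets only crossings with $\kappa=1$.

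Suppose that $\omega$ has residue zero at each $q_l$, so that the $q_l$ are planar ends. For a crossing $\nu=\{a,a'\}$, the integrals along the banks cancel in $I_{a,\nu}+\kappa_{a,\nu}I_{a',\nu}$. What remains is an integral over a closed circle in the coordinate $z_\nu$, which vanishes. So the $I_{a,\nu}$ satisfy \eqref{eq:weight}. Likewise, for a mark whose residue is a positive integer, $-I_{a,\nu}$ is the local period, so the pole is active if $I_{a,\nu}\neq0$.

It is thus enough to find $(x,\xi,t)$ such that the residues at the $q_l$ vanish and $I_{a(\nu),\nu}=w_{a(\nu),\nu}$ for all active $\nu$.

\loctitle{Solving the equations} Along the contour of an active event, and near its tip, we can write
\[
\omega=t^{c_\nu}e^{tx_\nu}H_\nu(t^{-1/\mu_\nu}\zeta)\,f_\nu(\zeta)\,d\zeta
\]
with a constant $c_\nu$. The function $H_\nu(z_\nu)$ is holomorphic near the slit, tip included. It depends holomorphically on $x$ and on the small parameter $t^{-1/\mu_{\nu_0}}\xi$. When this parameter is zero, its value at the tip is some $H_\nu^0(x)\neq0$. Along the slit it grows at most polynomially, uniformly in the parameters, because $z-p_j$ is asymptotic to a constant times $s^{-1/m}$ at a pole $p_j$ of order $m$ of $S_x$.

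In the coordinate $\zeta$ the contour is a fixed path $C_\nu$. By dominated convergence,
\[
I_{a(\nu),\nu}=t^{c_\nu}e^{tx_\nu}W_{\nu,t}(x,\xi),\qquad
W_{\nu,t}\longrightarrow H^0_\nu(x)\int_{C_\nu}f_\nu\,d\zeta
\]
uniformly near $(x^0,\xi^0)$ as $t\to+\infty$. The integral of $\zeta^{-\rho_\nu}e^{\zeta^{\mu_\nu}}$ over $C_\nu$ is not zero. For a crossing it is a Gaussian integral, and for a mark it is $-2\pi i/\Gamma_{\mathrm{Euler}}(\rho_\nu)$ by Hankel's formula, with $\rho_\nu\notin\{0,-1,\dots\}$. By \eqref{eq:cohom}, the integral of $f_{\nu_0}$ at $\xi=\xi^0$ is a non-zero multiple of such an integral. Hence the $W_{\nu,t}$ have uniformly bounded holomorphic logarithms on a small ball around $(x^0,\xi^0)$.

Similarly, the list of the residues of $\omega$ at the $q_l$ is $t^{c_{\nu_0}}e^{tx_{\nu_0}}H^0_{\nu_0}(x)R_t(x,\xi)$, where $R_t(x,\xi)\to R(\xi)$ uniformly. The maps
\[
\Phi_t(x,\xi)=\bigg(\Big(x_\nu+\frac{c_\nu\log t+\log W_{\nu,t}}{t}\Big)_{\nu\text{ active}},\ R_t\bigg)
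\]
therefore converge to $\big((x_\nu)_{\nu\text{ active}},R(\xi)\big)$, which is a submersion at $(x^0,\xi^0)$. Fix logarithms of the weights and let $t$ be a large integer multiple of $2\pi$, so that $e^{tx_\nu^0}=1$. By Lemma~\ref{lem:stable} we can solve
\[
\Phi_t(x,\xi)=\Big(\big(x^0_\nu+t^{-1}\log w_{a(\nu),\nu}\big)_{\nu\text{ active}},\ 0\Big).
\]
Multiplying the first group of equations by $t$ and exponentiating gives $I_{a(\nu),\nu}=w_{a(\nu),\nu}$.
\end{proof}

\subsection{Trees}

Weights must be non-zero, whereas increments and their partial sums may vanish. So the crossings have to be adapted to the invariant.

\begin{lem}\label{lem:tree}
Let $v\in\C^m$, with $m=1$ or $v\neq0$, and let $V=\sum v_k$. On the sheets $1,\dots,m$ there are two lists of crossings $T^-$ and $T^+$, which together form a spanning tree, and a sheet $k_0$, with the following properties.
\begin{itemize}
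\item[(1)] For the list $T^-,T^+$ we have $\tau(k)\equiv k+1\bmod m$. The ascent that lies on $k_0$ between $T^-$ and $T^+$ is the ascent from $m$.
\item[(2)] With $\kappa=1$, there is a weighting of these crossings whose total weight is $v_k$ on each sheet $k\neq k_0$, and $v_{k_0}-V$ on $k_0$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $m$, with empty lists for $m=1$. Let $m\geq2$. Choose adjacent entries $v_k,v_{k+1}$, not both zero, and replace them by their sum to get $v'\in\C^{m-1}$. If $m\geq3$ we can arrange that $v'\neq0$. Indeed, if $v'=0$, then $v_k=-v_{k+1}$ are the only non-zero entries, and we merge one of them with a neighboring zero instead.

Take the lists given by $v'$, and let $a$ be the sheet of the merged entry. Add a sheet $a'$ and a crossing $\nu=\{a,a'\}$, as follows.
\begin{itemize}
\item If $v_{k+1}\neq0$, put $\nu$ at the bottom of $T^-$, with $w_{a',\nu}=-w_{a,\nu}=v_{k+1}$. This inserts $a'$ just after $a$ in the cycle.
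\item Otherwise, put $\nu$ at the top of $T^+$, with $w_{a',\nu}=-w_{a,\nu}=v_k$. This inserts $a'$ just before $a$.
\end{itemize}
At the heights of the old events, the old ascents are unchanged, and the new one, which joins $a$ and $a'$, lies on $a'$. After renumbering the sheets, (1) and (2) hold with the same distinguished sheet.
\end{proof}

For centered types we use instead the \emph{chain}
\[
J_m=\{1,2\},\{2,3\},\dots,\{m-1,m\}.
\]
For this list $\tau(1)=m$, and $\tau(k)=k-1$ for $k\geq2$. Take $\kappa=1$, and give each crossing $\{k,k+1\}$ the weight $-1$ on $k$ and $+1$ on $k+1$. All total weights then vanish if other events contribute $+1$ to the sheet $1$ and $-1$ to the sheet $m$.

\subsection{Blocks}

Let $\sigma$ be a type other than a planar end, and let $a$ be a sheet. The \emph{block} of $\sigma$ \emph{hosted} by $a$ is the following list of consecutive events.
\begin{itemize}
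\item If $\sigma$ is Fuchsian, it is a single mark of type $\sigma$ on $a$.
\item If $\sigma$ is irregular of order $m+1$, we introduce new sheets $1,\dots,m$, which take part in no event outside the block. The block is
\[
T^-,\ \{a,k_0\},\ \{a,k_0\},\ T^+\qquad\text{or}\qquad\{a,1\},\ J_m,\ \{a,m\}.
\]
The first form is used if $\sigma$ is not centered, with Lemma~\ref{lem:tree} applied to its increments. The second is used if $\sigma$ is centered.
\end{itemize}

In the irregular case, let $\nu'<\nu''$ be the two crossings that involve $a$. The permutation defined by the block fixes $a$ and is an $m$-cycle on the new sheets. We give this cycle the residue $\rho$ of $\sigma$. A block adds $m$ sheets, $m+1$ crossings and one cycle, so inserting it preserves \eqref{eq:RH}. We choose the determinations on the new sheets so that $\kappa=1$ for all crossings of the block except $\nu''$.

\begin{lem}\label{lem:block}
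The block can be weighted so that the corresponding pole in Proposition~\ref{prop:diagram} has type $\sigma$. Its contribution to $w(a)$ is then $0$ if $\sigma$ is passive, and can be any prescribed non-zero number if $\sigma$ is active.
\end{lem}

\begin{proof}
This is clear for a mark, so let $\sigma$ be irregular. Among the ascents from the new sheets, exactly one visits $a$. It enters through $\nu'$, leaves through $\nu''$, and meets no slit in between. Following the loop around the pole, we get $\kappa_{a,\nu''}=\lambda$, where $\lambda=e^{-2\pi i\rho}$.

Let $w'$ and $w''$ be the weights of $\nu'$ and $\nu''$ on the new sheets. By \eqref{eq:weight}, the contribution to $w(a)$ is $-(w'+\lambda w'')$.

If $\sigma$ is centered, weight the chain as above and take $w'=1$, $w''=-1$. All increments vanish. The contribution is $\lambda-1$, which is non-zero exactly when $\sigma$ is active.

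If $\sigma$ is not centered, use the weights of Lemma~\ref{lem:tree} and any non-zero $w',w''$ with $w'+w''=V$. The ascents from $1,\dots,m-1$ meet only crossings of $T^\pm$, so the increments are $v_1,\dots,v_m$. If $\lambda=1$, the contribution is $-V$, which by \eqref{eq:V} is non-zero exactly when $\sigma$ is active. If $\lambda\neq1$, it is non-zero for a generic choice of $w'$.

Finally, multiplying all the weights of the block by a common non-zero factor rescales the contribution and does not change the type.
\end{proof}

\section{Existence of connections on the Riemann sphere}\label{sec:sphere}

We fix a profile whose residues add up to $2$. Section~\ref{sub:obs} shows that (O1)--(O3) are obstructions. In Sections~\ref{sub:elem}--\ref{sub:irr} we assume that none of them holds, and we realize the profile.

\subsection{Obstructions}\label{sub:obs}

Suppose that a connection realizes the profile. The fundamental group of the complement of the poles is generated by loops around them, with product $1$. So it is impossible that exactly one loop has non-trivial holonomy. This excludes (O1).

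If all poles are branch points or planar ends, a developing map is a rational function of degree $N$. At a branch point of order $\alpha$ it has local degree $\alpha+1\leq N$. This excludes (O2).

Suppose that the profile is elementary. In case (E1) the developing maps are single-valued. Choose one, $\phi$, that equals the map $\phi_0$ of Lemma~\ref{lem:centered} near the irregular singularity. In case (E2) the poles with integer residue are passive. So the holonomy group is generated by one affine map, whose linear part is not $1$. Choose $\phi$ so that this map fixes $0$. Near each of the two active poles we have $\phi=c\phi_0+c'$, and $c'=0$ because the holonomies of $\phi$ and $\phi_0$ both have $0$ as their only fixed point.

In both cases $\eta=d\phi/\phi$ is a meromorphic differential on $\RS$. Its residue is $d_j-\rho_j$ at the poles just considered. The same is true at the planar ends, where $\phi$ has a pole of order $\rho_j-1$. Everywhere else $\phi$ is holomorphic, so the remaining poles of $\eta$ have positive residues. By the residue theorem these add up to $N$. This excludes (O3).

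\subsection{Elementary profiles}\label{sub:elem}

Let the profile be elementary, and let $A$ be the sum of the orders $\alpha_i$ of its branch points. With sums taken over the other types, we have $\sum\rho_j=2+A$. So $N=2+A-\sum d_j$ is an integer, and $N\geq0$ by assumption.

We look for a differential $\eta$ with zeros of orders $\alpha_i$, with a pole of order $d_j$ and residue $d_j-\rho_j$ for each other type, and with $N$ additional simple poles of residue $1$. By Lemma~\ref{lem:centered}, the connection with developing map $\exp\int\eta$ then realizes the profile; the $N$ additional points are regular for it.

The orders add up to $-2$, the residues add up to $0$, and the simple poles have non-zero residues. It remains to rule out the exceptions in Theorem~\ref{thm:GT}.

In exception (i) there is no simple pole and no non-integer residue. So we are in case (E1), and $\eta$ has a single pole, of order $d$. Then $\alpha_i\leq d-2$, and the exception does not occur.

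In exception (ii) we are in case (E2), and $\eta$ has $A+2$ simple poles, of which exactly $A$ have integer residue. If the residues are $cn_j$ with $n_j\in\Z$, then $c\notin\Z$. Hence $|n_j|\geq2$ at these $A$ poles, and $\frac12\sum|n_j|\geq A+1>\alpha_i$ for all $i$. This exception does not occur either.

\subsection{Fuchsian profiles}

Let the profile be Fuchsian and not elementary.

Suppose first that all residues are integers. We need a meromorphic differential $d\phi$ with orders $-\rho_j$, whose residues are non-zero exactly at the active types. If all its poles are to be simple, any differential with these orders will do. Otherwise, choose residues of sum zero that are non-zero exactly at the active types, which is possible since (O1) fails. Then apply Theorem~\ref{thm:GT}. Its exception (i) is precisely (O2).

Suppose now that some residue is not an integer. Then at least two are not. There are at least three active types, since otherwise the profile would be elementary of kind (E2). Reserve the point $\infty$ for a type with non-integer residue, and place the other active types at distinct points $p_1,\dots,p_k\in\C$. Case (a) of Proposition~\ref{prop:ends} applies. It gives a function
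\[
f_{y^0}=\prod_j(z-p_j)^{-\rho_j}\prod_l(z-\xi_l)^{-b_l}
\]
whose local periods vanish at the $\xi_l$, where the $b_l$ are the residues of the planar ends.

Include this function in the family \eqref{eq:family} with $P=0$. Let $\alpha_1,\alpha_2,\dots$ be the orders of the branch points, and consider $f_y(z)\prod_n(1-n\eps z)^{\alpha_n}$ for small $\eps>0$. Its local periods converge to $\Per(y)$ as $\eps\to0$. By Proposition~\ref{prop:subm} and Lemma~\ref{lem:stable}, we can choose $\eps$ and $y$ so that they vanish at the $\xi_l$ and are non-zero at those $p_j$ whose residue is an integer. All finite poles then have the required types. So does the pole at infinity, whose type is determined by its residue.

\subsection{Profiles with an irregular singularity}\label{sub:irr}

Let the profile contain an irregular type and not be elementary. We claim that one of the following holds:
\begin{itemize}
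\item[(1)] some irregular type $\sigma_0$ is not centered;
\item[(2)] some irregular type $\sigma_0$ is centered, and at least two of the other types are active;
\item[(3)] all types are passive, and there are two centered irregular types $\sigma_0$ and $\sigma_1$.
\end{itemize}
Indeed, suppose that (1) and (2) fail. As (O1) fails too, the number of active types is $0$ or $2$. Suppose that it is $2$. Then every irregular type is active, and being centered it has a non-integer residue. The residues have an integer sum, so both active types have non-integer residues. All other types are passive and Fuchsian. The profile is then elementary of kind (E2), a contradiction. So all types are passive and centered. Since (E1) fails, (3) holds.

In each case we build a weighted diagram and apply Proposition~\ref{prop:diagram}. The planar ends of the diagram are those of the profile. The type $\sigma_0$, of order $m+1$, corresponds to a cycle on sheets $1,\dots,m$, to which we give its residue. We treat $\sigma_1$ in the same way in case (3). Every remaining type is represented by its block, weighted as in Lemma~\ref{lem:block}. Outside the blocks we take $\kappa=1$.

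\loctitle{Case 1} If $\sigma_0$ is active, number its axes so that $V\neq0$. Apply Lemma~\ref{lem:tree} to its increments, and take the list
\[
T^-,\quad\text{all the blocks, hosted by }k_0,\quad T^+ .
\]
If $\sigma_0$ is active, there is at least one active block. If it is passive, then $V=0$ and the number of active blocks is not $1$. In both situations the contributions of the blocks can be made to add up to $V$. Then $w(k)=v_k$ for all $k$. The ascents from $1,\dots,m-1$ do not meet the blocks, so the corresponding pole has type $\sigma_0$. There is an active event: either $m\geq2$ and the tree has a crossing, or $m=1$, in which case $V=v_1\neq0$ and there is an active block.

\loctitle{Case 2} Split the blocks into two groups, each containing an active one. Take the list
\[
\text{the first group, hosted by }1,\quad J_m,\quad\text{the second group, hosted by }m .
\]
Make the contributions of the two groups add up to $+1$ and $-1$ respectively. Then $w(k)=0$ for $1\leq k\leq m$. The corresponding pole is centered, so it has type $\sigma_0$.

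\loctitle{Case 3} All residues are integers, so all the factors $\kappa$ equal $1$. Let $m_1+1$ be the order of $\sigma_1$, and let $J'$ be the chain on further sheets $1',\dots,m_1'$. Take the list
\[
\text{all the blocks, hosted by }1,\quad\{1,1'\},\quad J_m,\quad J',\quad\{m,m_1'\}.
\]
The ascent from $1$ runs through $1',\dots,m_1'$ and ends on $m$, and the ascent from $k\geq2$ ends on $k-1$. The primed sheets behave symmetrically. We thus get two cycles, of lengths $m$ and $m_1$, from $m+m_1$ crossings, and \eqref{eq:RH} holds. These crossings form a circuit through the $m+m_1$ sheets. Orient it, and give each crossing the weight $-1$ at its origin and $+1$ at its end. The blocks contribute $0$, so the total weight vanishes on all these sheets. Both poles are centered, so they have types $\sigma_0$ and $\sigma_1$.

\medskip
This completes the proof of Theorem~\ref{thm:sphere}. \qed

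\subsection{Proofs of the corollaries}\label{sub:cor}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
Add to $\sigma$ two Fuchsian types with non-integer residues of sum $2-\rho$. The resulting profile has at least two active types and is not elementary, so $s(\sigma)\leq2$.

We have $s(\sigma)\leq1$ exactly when $\sigma$ can be realized with a single Fuchsian companion of residue $2-\rho$, which is absent if $\rho=2$. If $\rho\notin\Z$, only (O3) can occur. Here $N=1-d<0$, so it occurs exactly when $\sigma$ is centered.

Let $\rho\in\Z$. If $\sigma$ is active, avoiding (O1) requires an active companion, which exists exactly when $\rho\leq1$. If $\sigma$ is passive, the companion must be passive or absent, which is possible exactly when $\rho\neq1$. Only for centered $\sigma$ is there a further condition, namely $N\geq0$. In that case $N=\rho-d$ if $\rho\geq2$, and $N=1-d$ if $\rho\leq0$. The table follows.
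\end{proof}

The next lemma also provides the models used in positive genus.

\begin{lem}\label{lem:model}
Consider a type $\sigma$ that is not a planar end, together with $r\geq0$ planar ends. If $\sigma$ is a branch point of order $\alpha$, assume that $r\leq\alpha$. There is a rational symbol $\Gamma$ with $\Gamma(\infty)=1$ whose poles in $\C$ have exactly these types, with $\sigma$ at the origin.
\end{lem}

\begin{proof}
Complete the list with a double pole, so that the residues add up to $2$. If $\sigma$ is active, take the double pole non-centered. It is then active by \eqref{eq:V}, and no obstruction occurs.

If $\sigma$ is passive, take the double pole centered, so that all types are passive. When $\sigma$ is irregular, the profile is not elementary. When $\sigma$ is a branch point, $N=(2+\alpha)-(2+r)\geq0$.

In all cases Theorem~\ref{thm:sphere} applies. Put the added double pole at infinity and $\sigma$ at the origin. Then $\Gamma$ has a finite non-zero limit at infinity, and a linear change of coordinate makes this limit $1$.
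\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:normal}]
The first claim is Lemma~\ref{lem:model} with $r=0$. For the second, a connection on $\RS$ has at most a simple pole at infinity exactly when its symbol in the coordinate $z$ vanishes there.
\end{proof}

\section{Existence of connections in positive genus}\label{sec:genus}

We prove Theorem~\ref{thm:genus}. A meromorphic differential can be added to a connection, by adding it to $\Gamma\,dz$ in every chart. If we add a large multiple of a holomorphic differential, then at a small scale the symbol is close to the constant $1$. This leaves room for the models of Lemma~\ref{lem:model}.

\subsection{Choice of the models}

The empty profile occurs only for $g=1$, where the translation structure realizes it. Assume that the profile is not empty. Let $\sigma_1,\dots,\sigma_n$ be its types that are not planar ends, and let $p_1,\dots,p_n\in X$ be their prescribed positions.

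Distribute the planar ends among the $\sigma_j$, so that a branch point of order $\alpha$ receives at most $\alpha$ of them. This is clearly possible if some $\sigma_j$ is not a branch point. Otherwise the orders of the branch points add up to $2g-2+\sum b_l$, which is at least the number of planar ends.

Lemma~\ref{lem:model} gives a model for each $j$. Include it in the family \eqref{eq:family}, written in a coordinate $\zeta$, with $P(\zeta)=\zeta$ and with the pole at the origin kept fixed. We denote this family by $f_{j,y_j}$, its symbol by $\Gamma_{j,y_j}$, and the parameter of the model by $y_j^0$. By Proposition~\ref{prop:subm}, the map
\[
y=(y_1,\dots,y_n)\longmapsto\Per(y)=\big(\Per(y_1),\dots,\Per(y_n)\big)
\]
is a submersion at $y^0$. From now on $y$ stays in a small neighborhood of $y^0$.

Let $R_j$ be the sum of the residues of the finite poles of the $j$-th model, so that $\sum R_j=2-2g$. The rational differential
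\[
\beta_j=\Big(\Gamma_{j,y_j}(\zeta)-1+\frac{R_j}{\zeta}\Big)d\zeta
\]
is holomorphic at infinity. Near infinity it equals $dG_j$, where $G_j(\zeta)=O(1/\zeta)$ depends holomorphically on $y_j$.

\subsection{Transplanting the models}

Since $g\geq1$, the holomorphic differentials of $X$ have no common zero. Choose one, $\theta$, that vanishes at no $p_j$. After multiplying $\theta$ by a large constant, the functions $z_j=\int_{p_j}\theta$ are coordinates on disjoint disks $|z_j|<3$. For small $\eps>0$ we identify the coordinate $\zeta$ of the $j$-th model with $z_j/\eps$.

There is a connection $\nabla_0$, holomorphic outside the $p_j$, with symbol $-R_j/z_j+h_j(z_j)$ in the $j$-th disk, where $h_j$ is holomorphic. To obtain it, start from the connection with developing map $\int\theta$, whose poles are simple with residues of sum $2-2g$, and add a suitable differential of the third kind.

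Let $\mathsf B$ be a fundamental bidifferential on $X\times X$ \cite[Chapter~II]{Fa}. It is holomorphic off the diagonal, and in any chart it differs from $dz\,dz'/(z-z')^2$ by a holomorphic term. Outside the disks $|z_j|\leq1$, define the holomorphic differential
\[
\eta=-\frac1{2\pi i}\sum_j\oint_{|z_j(p)|=1}G_j\big(z_j(p)/\eps\big)\,\mathsf B(\,\cdot\,,p).
\]
By Cauchy's formula for the exterior of a circle, on the annulus $1<|z_j|<2$ we have
\[
\eta=\beta_j+k_j(z_j)\,dz_j .
\]
Here $k_j$ is holomorphic on the whole disk $|z_j|<2$ and depends holomorphically on $y$. It is uniformly $O(\eps)$, because the functions $G_j(z_j/\eps)$ are $O(\eps)$ on the contours. This formula extends $\eta$ to a meromorphic differential on $X$.

Now consider the connection
\[
\nabla_{\eps,y}=\nabla_0+\eta+\frac{\theta}{\eps}.
\]
It is holomorphic outside the disks. In the coordinate $\zeta$ of the $j$-th disk we have $\theta/\eps=d\zeta$, so its symbol is
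\[
\Gamma_{j,y_j}(\zeta)+\eps\,(h_j+k_j)(\eps\zeta).
\]
Its poles are therefore those of the models, with the required orders and residues, and the pole corresponding to $\sigma_j$ is at $p_j$. In the $j$-th disk, one of its developing maps has derivative
\[
f_{j,y_j}(\zeta)\,\exp\int_0^{\eps\zeta}(h_j+k_j)(z)\,dz .
\]
The last factor tends to $1$ as $\eps\to0$, uniformly in $y$ and for bounded $\zeta$. The local periods of these $n$ functions thus form holomorphic maps $\Per_\eps(y)$, which converge uniformly to $\Per(y)$.

By Lemma~\ref{lem:stable}, for small $\eps$ there is a parameter $y$ with $\Per_\eps(y)=\Per(y^0)$. Each pole of $\nabla_{\eps,y}$ then has the same order, residue and local periods as the corresponding pole of the models, so it has the same type. This proves Theorem~\ref{thm:genus}. \qed

\begin{rem}\label{rem:sharp}
In general the positions of the planar ends cannot be prescribed as well. On a torus, ask for planar ends of residue $2$ at $q_1$ and $q_2$, and for a branch point of order $4$ at $q_3$. With $Z$ the Weierstrass zeta function, the symbol must be
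\[
\Gamma(z)=c-2Z(z-q_1)-2Z(z-q_2)+4Z(z-q_3).
\]
A simple pole of residue $2$ is passive exactly when the constant term of the Laurent expansion of $\Gamma$ vanishes. Eliminating $c$ between the conditions at $q_1$ and $q_2$ gives $Z(q_1-q_2)+Z(q_2-q_3)+Z(q_3-q_1)=0$, which fails for generic positions.
\end{rem}

\begin{thebibliography}{ABW}

\bibitem[AB]{AB} D.~Allegretti and T.~Bridgeland, \emph{The monodromy of meromorphic projective structures}, arXiv:1802.02505.

\bibitem[ABW]{ABW} P.~Apisa, M.~Bainbridge and J.~Wang, \emph{Holonomy of affine surfaces}, arXiv:2508.00100.

\bibitem[BP]{BP} K.~Biswas and R.~P\'erez-Marco, \emph{Uniformization of higher genus finite type log-Riemann surfaces}, arXiv:1305.2339.

\bibitem[BCT]{BCT} X.~Buff, A.~Ch\'eritat and G.~Tahar, \emph{The affine geometry of meromorphic connections with irregular singularities}, arXiv:2510.05677.

\bibitem[Er]{Er} A.~Eremenko, \emph{Co-axial monodromy}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020).

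\bibitem[Fa]{Fa} J.~Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[GT1]{GT1} Q.~Gendron and G.~Tahar, \emph{Diff\'erentielles ab\'eliennes \`a singularit\'es prescrites}, J. \'Ec. polytech. Math. \textbf{8} (2021); arXiv:2103.03165.

\bibitem[GT2]{GT2} Q.~Gendron and G.~Tahar, \emph{Diff\'erentielles quadratiques \`a singularit\'es prescrites}, arXiv:2111.12653.

\bibitem[GT3]{GT3} Q.~Gendron and G.~Tahar, \emph{$k$-diff\'erentielles \`a singularit\'es prescrites}, arXiv:2208.11654.

\bibitem[GM]{GM} S.~Gupta and M.~Mj, \emph{Monodromy representations of meromorphic projective structures}, arXiv:1905.10132.

\bibitem[Kl]{Kl} M.~Klime\v{s}, \emph{On equivalence of singularities of linear second order ordinary differential equations by point transformations}, arXiv:1904.03426.

\bibitem[MR]{MR} F.~Marcell\'an and I.~A.~Rocha, \emph{Complex path integral representation for semiclassical linear functionals}, J. Approx. Theory \textbf{94} (1998).

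\bibitem[Ne]{Ne} R.~Nevanlinna, \emph{\"Uber Riemannsche Fl\"achen mit endlich vielen Windungspunkten}, Acta Math. \textbf{58} (1932).

\bibitem[Tu]{Tu} P.~Tur\'an, \emph{On the theory of the mechanical quadrature}, Acta Sci. Math. (Szeged) \textbf{12} (1950).

\bibitem[Ve]{Ve} W.~Veech, \emph{Flat surfaces}, Amer. J. Math. \textbf{115} (1993).

\end{thebibliography}

\end{document}
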